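\documentclass[11pt, reqno]{amsart}
\usepackage[hmargin=35mm,vmargin=35mm]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Zb}{\overline{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\title[Generating series on the special fiber]{Generating series of special cycles in the Chow group of the special fiber}
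\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For orthogonal Shimura varieties over a totally real field, with any number of indefinite places, we prove unconditional modularity theorems for Kudla's generating series in the Chow group of the special fiber at a split prime. In small genus the series is modular after we apply the hard Lefschetz operator. In large genus its coefficients agree with those of a modular form on an explicit set of indices. The modularity conjecture in characteristic zero remains open.
\end{abstract}

\section{\bf Introduction}

Kudla and Millson \cite{KM} proved that special cycles on orthogonal Shimura varieties are the Fourier coefficients of a modular form valued in cohomology. To lift such a statement to the Chow group one has to produce many rational equivalences. When the quadratic space is indefinite at a single real place, these come from special divisors. This is how Borcherds \cite{Bo} and Yuan, Zhang and Zhang \cite{YZZ} proceed. Their work was completed over $\QQ$ by Bruinier and Raum \cite{BR}, and it was extended to integral models over $\ZZ$ by Howard and Madapusi \cite{HM}. The unitary case was completed by Raum \cite{Ra}.

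With $e>1$ indefinite places, the codimensions of the special cycles are multiples of $e$. Rosu and Yott \cite{RY} established modularity in cohomology in this setting and conjectured modularity in the Chow group. Kudla \cite{Ku} and Maeda \cite{Ma} deduced the conjecture from the Bloch--Beilinson conjecture. As Kudla points out, no systematic source of relations is known, since there are no special subvarieties of codimension $er-1$ on which to look for rational functions.

In this paper we find a source of relations after reduction modulo $p$, for every totally real field and every $e$. Hasse invariants move cycles into the supersingular locus, and on that locus rational equivalence is detected by cohomology.

\bigskip

We first fix the setting. Let $F$ be a totally real field with real embeddings $\sigma_1,\dots,\sigma_d$ and adele ring $\A$. Let $V$ be a quadratic space over $F$ of dimension $n+2\geq 3$. We assume that it has signature $(n,2)$ at $\sigma_1,\dots,\sigma_e$, where $1\le e\le d$, and is positive definite at the other real places. Put $G=\SO(V)$ and $D=D_1\times\dots\times D_e$, where $D_i$ is the space of oriented negative planes in $V_{\sigma_i}$. For a neat open compact subgroup $K\subset G(\A_f)$, let $M$ be the Shimura variety over $\overline{\QQ}\subset\CC$ with
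\[
M(\CC)=G(F)\backslash D\times G(\A_f)/K=\bigsqcup_h\Gamma_h\backslash D^+ .
\]
Here $D^+$ is a component of $D$, and $\Gamma_h$ is its stabilizer in $G(F)\cap hKh^{-1}$. The tautological line bundle of $D_i$ descends to a line bundle $L_i$ on $M$. For $a=(a_1,\dots,a_e)\in\ZZ_{\geq0}^e$ we write
\[
\lambda_i=c_1(L_i),\qquad \lambda^a=\lambda_1^{a_1}\cdots\lambda_e^{a_e},\qquad \xi=\lambda_1+\dots+\lambda_e,\qquad c=\prod_{i=1}^e(-\lambda_i).
\]
The class $\xi$ is ample.

Let $1\le r\le n$. For $x\in V^r$, let $U(x)$ be the span of the entries of $x$, and let $T(x)=\frac12(\langle x_s,x_t\rangle)_{s,t}$. If $U(x)$ is totally positive, let $D_x^+\subset D^+$ be the locus orthogonal to $x$, and let $Z(x)$ be $c^{\,r-\dim U(x)}$ times the pushforward of $[\Gamma_{h,x}\backslash D_x^+]$ to $\Gamma_h\backslash D^+$. Otherwise let $Z(x)=0$. For $\phi\in S(V(\A_f)^r)^K$, the {\it weighted special cycle} $Z(T,\phi)\in \CH^{er}(M)_\CC$ is given on the component indexed by $h$ by
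\[
Z(T,\phi)=\sum_{x\in\Gamma_h\backslash V^r,\ T(x)=T}\phi(h^{-1}x)Z(x).
\]
We follow the normalizations of \cite{Ku}. {\it Kudla's generating series} is
\[
Z(g',\phi)=\sum_T Z(T,\omega(g_f')\phi)\,W_T(g'_\infty),\qquad g'\in\widetilde{\Sp}_{2r}(\A),
\]
where $\omega$ is the Weil representation and $W_T$ is the holomorphic Whittaker function of parallel weight $1+\frac n2$. The series for $\GSpin(V)$ is the pullback of this one, so Theorems \ref{small} and \ref{large} below also hold for that group.

Throughout the paper $p$ is an odd prime that splits completely in $F$. We assume that $K=K_pK^p$, where $K_p$ is the stabilizer of a self-dual lattice and $K^p$ is sufficiently small. We fix an embedding $\overline{\QQ}\to\overline{\QQ}_p$, which turns $\sigma_i$ into a prime $\pp_i$ above $p$. The integral canonical model of $M$ has a smooth special fiber $\Mb$ over $k=\overline{\FF}_p$. We write $\Zb(T,\phi)$ and $\Zb(g',\phi)$ for the specializations to $\CH^{er}(\Mb)_\CC$. Let $w_i$ be the Witt index of $V_{\pp_i}$, so that $w_i\le\lfloor n/2\rfloor+1$.

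Our main theorem is the following.

\begin{thm}\label{small}
Let $\phi\in S(V(\A_f)^r)^K$.
\begin{enumerate}[(a)]
\item If $a_i\geq w_i$ for all $i$, then $\lambda^a\cdot\Zb(g',\phi)$ is an automorphic form of parallel weight $1+\frac n2$ valued in $\CH^*(\Mb)_\CC$.
\item If $4er<n$, then
\[
\xi^{\,e(n-2r)}\cdot\Zb(g',\phi)
\]
is an automorphic form of parallel weight $1+\frac n2$ valued in $\CH_{er}(\Mb)_\CC$. If in addition $e<d$, then the classes $\xi^{e(n-2r)}\Zb(T,\phi)$ satisfy exactly the same linear relations as the cohomology classes of the cycles $Z(T,\phi)$.
\end{enumerate}
\end{thm}

A series valued in a vector space is called automorphic if every linear functional takes it to an absolutely convergent series whose sum is an automorphic form. The exponent in (b) is that of the hard Lefschetz theorem. Part (a) with $a=(s,\dots,s)$ concerns the coefficients of the series of genus $r+s$ at the matrices $\left(\begin{smallmatrix}T&0\\0&0\end{smallmatrix}\right)$.

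In large genus we obtain relations among the special cycles themselves.

\begin{defn}\label{ssdef}
Let $T$ be a totally positive semidefinite $r\times r$ matrix of corank $s$. We call $T$ {\em supersingular} if the following holds for every $x$ with $T(x)=T$ and $U(x)$ totally positive: the space $U(x)^\perp$ has Witt index at most $s$ at each of $\pp_1,\dots,\pp_e$.
\end{defn}

Since $\dim U(x)^\perp=n+2-r+s$, every $T$ of corank greater than $n-r$ is supersingular. For $r=n-1$, a nonsingular $T$ is supersingular when the ternary space $U(x)^\perp$ is anisotropic at $\pp_1,\dots,\pp_e$. Its cycle is then a combination of quaternionic Shimura varieties of dimension $e$.

\begin{thm}\label{large}
Assume that $e<d$ and $4e(n-r)+2<n$. For every $\phi\in S(V(\A_f)^r)^K$ there is a holomorphic Hilbert--Siegel modular form of genus $r$ and parallel weight $1+\frac n2$, valued in $\CH^{er}(\Mb)_\CC$, whose $T$-th Fourier coefficient is $\Zb(T,\phi)$ for every supersingular $T$.
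\end{thm}

Both theorems come from a result about arbitrary cycles. Let $S\subset\Mb$ be the supersingular locus, which is proper over $k$.

\begin{thm}\label{structure}
\begin{enumerate}[(a)]
\item If $a_i\geq w_i$ for all $i$, then there are finitely many cycles $A_\nu,B_\nu$ on $S$, with rational coefficients, such that
\[
\Delta_*(\lambda^a)=\sum_\nu A_\nu\times B_\nu\quad\text{in }\CH_*(\Mb\times\Mb)_\QQ
\]
and $\lambda^a\cdot z=\sum_\nu\deg(z\cdot A_\nu)B_\nu$ for all $z\in\CH^*(\Mb)_\QQ$. In particular, $\lambda^a$ annihilates every homologically trivial class.
\item If $e<d$ and $4j+2<n$, then the cycle class map $\CH_j(S)_\QQ\to H_{2j}(\Mb,\QQ_\ell)$ is injective for $\ell\neq p$.
\end{enumerate}
\end{thm}

These results fall short of the conjecture of \cite{RY}. We construct no rational equivalences in characteristic zero. On $\Mb$ we do not remove the factor $\xi^{e(n-2r)}$ from Theorem \ref{small}; this would follow from Beilinson's hard Lefschetz conjecture for Chow groups. Nor do we treat the remaining indices in Theorem \ref{large}. For zero-cycles on a projective $\Mb$, modularity already follows from the finiteness theorem of Kato and Saito \cite{KS}, so the content of our theorems lies in positive dimension. There we know of no earlier unconditional result that applies to all $F$ and all $e$. For shtukas over function fields, modularity with several legs in the Chow group of the generic fiber is due to Feng and Khan \cite{FK}.

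\bigskip

We now describe the proof and its sources. The bundle $L_i$ is torsion on each Ekedahl--Oort stratum at $\pp_i$, so multiplication by $\lambda_i$ moves a cycle into a deeper stratum. This is how van der Geer and Katsura \cite{GK} and Ogus \cite{Og} compute the classes of the height strata for K3 surfaces. We bound the number of steps needed to reach $S$ by a Witt index, using $p$-adic Hodge theory. The bound applies to the reduction of any special cycle, however bad that reduction is.

The locus $S$ is covered by products of Deligne--Lusztig varieties $Y_m$. Li and Zhang \cite{LZ} proved that the cohomology of $Y_m$ is algebraic, and used this for a local form of modularity. We need the stronger fact that the diagonal of $Y_m$ decomposes modulo rational equivalence. To prove it, we adapt to Chow groups the analysis of a product of two Deligne--Lusztig varieties in \cite[\S6]{DL}, together with Deodhar's decomposition \cite{De}. The decomposition of the diagonal is then used as in the work of Bloch and Srinivas \cite{BS}.

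\section{\bf Background}

\subsection{Chow groups and motives}\label{chow}

Chow groups have rational coefficients unless a subscript says otherwise. We fix a prime $\ell\neq p$, omit Tate twists in cohomology, and write $H_i(X)=H_c^i(X,\QQ_\ell)^\vee$ for Borel--Moore homology.

We use the localization sequence and the following standard facts from \cite{Fu}. Pushforward along a proper surjection is surjective. For a finite Galois cover, the Chow group of the base is the invariant part of that of the cover. If $P\to X$ is a torsor under a connected split solvable group $J$, then $\CH_*(P)$ is, up to a shift of degree, the quotient of $\CH_*(X)$ by the images of the first Chern classes of the characters of $J$.

\subsubsection{\bf Decomposition of the diagonal.}
We say that a smooth projective variety $Y$ over $k$ has {\it decomposable diagonal} if $[\Delta_Y]=\sum_\nu\alpha_\nu\times\beta_\nu$ in $\CH_*(Y\times Y)$. In this case
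\begin{equation}\label{dec}
z=\sum_\nu\deg(z\cdot\alpha_\nu)\beta_\nu\qquad\text{for all }z\in\CH_*(Y),
\end{equation}
and the Chow motive of $Y$ is a direct sum of Tate motives. The property passes to products and to disjoint unions. Let $\Omega\supset k$ be an uncountable algebraically closed field.

\begin{thm}[Kimura \cite{Km}, Vial \cite{Vi}]\label{KV}
Let $N$ be a Chow motive over $k$. If $\CH_*(N_\Omega)$ is finite dimensional over $\QQ$, then $N$ is a direct sum of Tate motives. In particular, the cycle class map is injective on $\CH_*(N)$.
\end{thm}

\subsubsection{\bf Mixed Tate varieties.}
A variety $X$ over $k$ has a motive with compact support $M^c(X)$ in Voevodsky's category $DM(k,\QQ)$, and $\CH_j(X)=\Hom(\QQ(j)[2j],M^c(X))$; see \cite{CD1, CD2}. We call $X$ {\it mixed Tate} if $M^c(X)$ lies in the thick subcategory generated by the objects $\QQ(j)$. This property is preserved by products, by quotients by finite groups, and by universal homeomorphisms. If $X'\subset X$ is closed and two of $X'$, $X$, $X\setminus X'$ are mixed Tate, then so is the third.

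\begin{lem}\label{MT}
If $X$ is mixed Tate, then $\CH_j(X)\to H_{2j}(X)$ is injective.
\end{lem}

{\bf Proof:} The higher $K$-groups of $k$ are torsion, by Quillen's computation. Hence there are no nonzero morphisms between distinct objects $\QQ(j)[i]$, and each of them has endomorphism ring $\QQ$. The thick subcategory that they generate therefore consists of their finite direct sums. The $\ell$-adic realization is faithful on such sums. \qed

\subsection{The special fiber}\label{fiber}

The datum $(\Res_{F/\QQ}G,D)$ is of abelian type. By Kisin \cite{Ki}, $M$ has a smooth integral canonical model $\MM$. If $e<d$, then $G$ is anisotropic and $\MM$ is projective \cite{MP}. This fact, and the affineness statement in Theorem \ref{EO} below, are proved in the references for data of Hodge type. They carry over because each component of $\MM$ has a finite \'etale cover by a component of a Hodge type model with the same adjoint datum.

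There is a specialization homomorphism of rings $\spe:\CH^*(M)\to\CH^*(\Mb)$ \cite[\S20.3]{Fu}. It preserves homological triviality, even when $\MM$ is not proper. Indeed, the class of the closure of a cycle $z$ restricts to the classes of $z$ and $\spe(z)$, and the restriction $H^*(\MM_{\overline{\ZZ}_p})\to H^*(\MM_{\overline{\QQ}_p})$ is an isomorphism by smooth base change.

\subsubsection{\bf Crystals.}\label{crystals}
Since $p$ splits completely, the group $(\Res_{F/\QQ}G)_{\QQ_p}$ is the product of the groups $\SO(V_\pp)$ over $\QQ_p$. The Hodge cocharacter is nontrivial exactly on the factors at $\pp_1,\dots,\pp_e$.

By Lovering \cite{Lo}, for $i\le e$ the $p$-adic local system attached to $V_{\pp_i}$ is crystalline. It is associated with a filtered $F$-crystal on $\MM$ that carries a quadratic form. The filtration has jumps $-1,0,1$ with multiplicities $1,n,1$, and its smallest step extends $L_i$.

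At a point $y\in\Mb(k)$ there are two possibilities for the slopes. Either they all vanish, and we say that $y$ is {\it supersingular at $i$}. Or they are $-1/h,0,1/h$ with multiplicities $h,n+2-2h,h$, and we say that $y$ has {\it height $h$ at $i$}. The {\it supersingular locus} $S$ is the closed set of points that are supersingular at every $i\le e$. It is the basic Newton stratum.

\subsubsection{\bf Ekedahl--Oort strata.}
There is a smooth morphism from $\Mb$ to the stack of zips for the adjoint group \cite{SZ}; see also \cite{IKY}. This stack is a product over the primes above $p$, and it has finitely many points. Their preimages are the {\it Ekedahl--Oort strata}. For $y\in\Mb$, let $m_i(y)$ be the codimension of the image of $y$ in the factor at $\pp_i$. We need the following known facts.

\begin{thm}\label{EO}
\begin{enumerate}[(a)]
\item We have $0\le m_i\le n$, and the sets $\{m_i\geq m\}$ are closed. The bundle $L_i$ is torsion on each locus $\{m_i=m\}$.
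\item A point of height $h$ at $i$ has $m_i=h-1$. The locus $S$ is a union of Ekedahl--Oort strata.
\item Each Ekedahl--Oort stratum is smooth of pure dimension $\sum_i(n-m_i)$. It is affine if $e<d$.
\end{enumerate}
\end{thm}

The closure relations, smoothness and dimensions are in \cite{SZ}. The bundle $L_i^{\otimes2}$ is pulled back from the factor at $\pp_i$. It is torsion on each point of that stack because the reduced stabilizers are extensions of finite groups by unipotent groups \cite{PWZ}. Part (b) is the comparison of the Newton and Ekedahl--Oort stratifications for $\SO(V_{\pp_i})$, applied to each factor; see \cite{Og, GH, SZ}. Affineness is due to Goldring and Koskivirta \cite{GoK}.

\subsubsection{\bf The supersingular locus.}\label{Ym}
Let $E_m$ be the nonsplit nondegenerate quadratic space of dimension $2m+2$ over $\FF_p$, and let $\Fr$ denote Frobenius. Let $Y_m$ be one of the two components of the variety of maximal isotropic subspaces $N\subset E_m\otimes k$ with
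\[
\dim(N\cap\Fr N)=m.
\]
It is smooth and projective of dimension $m$, and it is defined over $\FF_{p^2}$. Let $X_m\subset Y_m$ be the open set where $N$ contains no nonzero rational subspace. This is a Coxeter Deligne--Lusztig variety for $\SO(E_m)$. Fixing the largest rational subspace of $N$ stratifies $Y_m$, with $X_m$ as the open stratum and copies of the varieties $X_{m'}$, $m'<m$, as the other strata \cite{HP}.

\begin{thm}[Lusztig \cite{Lu}]\label{Lusztig}
The group $H_c^i(X_m,\QQ_\ell)$ vanishes unless $m\le i\le 2m$. In this range the only eigenvalue of $\Fr^2$ on it is $p^{2(i-m)}$.
\end{thm}

\begin{thm}[Shen \cite{Sh}, Howard--Pappas \cite{HP}]\label{unif}
There are finitely many morphisms $Y_{j_1}\times\dots\times Y_{j_e}\to S$ such that the images of the open sets $X_{j_1}\times\dots\times X_{j_e}$ form a stratification of $S$. Up to a universal homeomorphism, each stratum is the quotient of the corresponding open set by a finite group.
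\end{thm}

We explain how this form of the statement is obtained. By \cite{Sh}, the perfection of $S$ is a finite disjoint union of quotients of the basic affine Deligne--Lusztig variety by discrete groups. That variety is the product of those for the groups $\SO(V_\pp)$. The factors away from $\pp_1,\dots,\pp_e$ are discrete. By \cite{HP} (see also \cite{GH}), each of the other factors has a Bruhat--Tits stratification by perfections of varieties $X_j$, with closures the perfections of the varieties $Y_j$. Finally, a morphism from a perfection is defined on the variety itself after composition with a power of $\Fr^2$.

\section{\bf Construction of rational equivalences}

\subsection{The diagonal of a Deligne--Lusztig variety}

Let $H$ be a connected reductive group over $\FF_p$, with a rational Borel subgroup $B$ and a rational maximal torus in $B$. Let $\BB=H/B$, with base point $x_0$. We write $x\xrightarrow{w}y$ when two flags have relative position $w$, and we use the same letter for an element of the Weyl group and for a representative. The Deligne--Lusztig varieties are
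\[
X(w)=\{x\in\BB: x\xrightarrow{w}\Fr(x)\}.
\]

\begin{lem}\label{gallery}
For $z\in\BB(\Omega)$ and Weyl group elements $v_1,v_2,v_3$, the variety over $\Omega$
\[
A=\{(x,y)\in\BB^2: x_0\xrightarrow{v_1}x\xrightarrow{v_2}y\xrightarrow{v_3}z\}
\]
has a finite dimensional Chow group.
\end{lem}

{\bf Proof:} Let $s_1,\dots,s_l$ be the concatenation of reduced words for $v_1,v_2,v_3$. Then $A$ is the variety of galleries $x_0\xrightarrow{s_1}x_1\xrightarrow{s_2}\cdots\xrightarrow{s_l}x_l$ with $x_l=z$. For Weyl group elements $u_1,\dots,u_t$, let $A(u_1,\dots,u_t)$ be the variety of galleries $x_0,\dots,x_t$ of type $s_1,\dots,s_t$ with $z\xrightarrow{u_j}x_j$ for all $j$. Define $u_0$ by $z\xrightarrow{u_0}x_0$. The varieties $A(u_1,\dots,u_l)$ with $u_l=1$ form a finite partition of $A$ into locally closed sets.

The flags that are equal or $s_t$-adjacent to $x_{t-1}$ form a $\PP^1$-bundle over $A(u_1,\dots,u_{t-1})$. In each fiber, exactly one point has as its position relative to $z$ the shorter of $u_{t-1}$ and $u_{t-1}s_t$. All other points have the longer one. This distinguished point gives a section. It equals the section $x_{t-1}$ if $u_{t-1}$ is the shorter element, and otherwise the two sections are disjoint.

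Thus $A(u_1,\dots,u_t)$ is empty, or a section of this bundle, or the complement of one section, or the complement of two disjoint sections. In each case pullback from $A(u_1,\dots,u_{t-1})$ is surjective on Chow groups. By induction every piece has a Chow group of dimension at most one, and localization finishes the proof. \qed

\begin{lem}\label{invariants}
For all $w,w'$, the space of invariants in $\CH_*\big((X(w)\times X(w'))_\Omega\big)$ under the diagonal action of $H(\FF_p)$ is finite dimensional.
\end{lem}

{\bf Proof:} We work over $\Omega$. Let $C_v\subset X(w)\times X(w')$ be the locus of pairs in relative position $v$. Taking invariants is exact, so by localization it suffices to treat each $C_v$.

The map $g\mapsto(gx_0,gvx_0)$ makes $H$ a torsor over the variety of all pairs in position $v$, with group $J=B\cap vBv^{-1}$. The preimage of $C_v$ is
\[
\widetilde C_v=\{g\in H: g^{-1}\Fr(g)\in R\},\qquad R=BwB\cap vBw'B\,\Fr(v)^{-1}.
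\]
The Lang map $\widetilde C_v\to R$ is a Galois cover with group $H(\FF_p)$. Let $I$ be the ideal of operators generated by the first Chern classes of the characters of $J$. These operators commute with $H(\FF_p)$. By Section \ref{chow}, the space $Q=\CH_*(C_v)^{H(\FF_p)}$ satisfies
\[
Q/IQ\simeq\CH_*(R).
\]
The ideal $I$ is generated by finitely many commuting nilpotent operators. So it is enough to show that $\CH_*(R)$ is finite dimensional.

The map $g\mapsto(gx_0,g\,\Fr(v)x_0)$ makes $R$ a torsor under $B\cap\Fr(v)B\,\Fr(v)^{-1}$. Its base is the variety $A$ of Lemma \ref{gallery} for
\[
(v_1,v_2,v_3)=(w,\Fr(v),w'^{-1}),\qquad z=vx_0.
\]
Hence $\CH_*(R)$ is a quotient of the finite dimensional space $\CH_*(A)$. \qed

\begin{prop}\label{DLprop}
The variety $Y_m$ has decomposable diagonal, and $X_m$ is mixed Tate.
\end{prop}

{\bf Proof:} The case $m=0$ is trivial. Let $m\geq1$, $Y=Y_m$ and $H=\SO(E_m)$. We argue in three steps.

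{\bf Step 1:} {\it The cohomology of $Y$ is spanned by algebraic cycles.} This is proved in \cite{LZ}, and we recall the argument. For a variety $X$ over a finite field, let $P_i(X)\subset H_i(X)$ be the part of weight $-i$. For $X'\subset X$ closed, the sequence
\[
P_i(X')\to P_i(X)\to P_i(X\setminus X')
\]
is exact. By Theorem \ref{Lusztig}, $P_i(X_{m'})$ vanishes unless $i=2m'$, in which case it is spanned by fundamental classes. By induction on the number of strata, $P_i(Y)$ is spanned by the classes of the components of the closed strata. Since $Y$ is smooth and projective, $P_i(Y)=H_i(Y)$.

{\bf Step 2:} {\it The cycle class map is injective on $\CH_*(Y\times Y)^{H(\FF_p)}$.} Let $\widetilde Y\subset\BB$ be the preimage of $Y$ under the projection to the maximal isotropic subspaces of one family. The number $\dim(N\cap\Fr N)$ depends only on the relative position of a flag and its Frobenius. So $\widetilde Y$ is a finite union of varieties $X(w)$. By Lemma \ref{invariants} and localization, the invariant part of $\CH_*((\widetilde Y\times\widetilde Y)_\Omega)$ is finite dimensional. It surjects onto the invariant part of $\CH_*((Y\times Y)_\Omega)$, because $\widetilde Y\to Y$ is proper, surjective and equivariant. Now apply Theorem \ref{KV} to the invariant summand of the motive of $Y\times Y$.

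{\bf Step 3:} By Step 1 we can choose homogeneous cycles $\alpha_\nu$ whose classes form a basis of $H^*(Y,\QQ_\ell)$. Their intersection matrix is rational and invertible, so the dual basis is represented by cycles $\beta_\nu$ with rational coefficients. The cycle
\[
[\Delta_Y]-\frac1{|H(\FF_p)|}\sum_{g\in H(\FF_p)}\sum_\nu g\alpha_\nu\times g\beta_\nu
\]
is invariant, and it is homologically trivial by the K\"unneth formula. It vanishes by Step 2. Thus $Y_m$ has decomposable diagonal, and in particular it is mixed Tate.

The complement $Y_m\setminus X_m$ is stratified by copies of $X_{m'}$ with $m'<m$. By induction on $m$, the variety $X_m$ is mixed Tate. \qed

\subsection{Moving cycles into the supersingular locus}

\begin{lem}\label{move}
Let $C\subset\Mb$ be closed, let $z\in\CH_*(C)$, and let $a\in\ZZ_{\geq0}^e$. Then $\lambda^a\cap z$ is the pushforward of a class on
\[
\{y\in C: m_i(y)\geq a_i\text{ for all }i\}.
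\]
In particular, $\lambda_i^{n+1}=0$ in $\CH^*(\Mb)$.
\end{lem}

{\bf Proof:} Suppose that $C\subset\{m_i\geq m\}$. By Theorem \ref{EO}(a), the class $\lambda_i\cap z$ restricts to zero on the open subset $C\cap\{m_i=m\}$ of $C$. By localization it comes from $C\cap\{m_i\geq m+1\}$. We apply this $a_i$ times for each $i$, starting from $m=0$. The last assertion holds because $m_i\le n$. \qed

\bigskip

The next lemma bounds the heights that occur on the reduction of a special cycle. It requires no information about the singularities of that reduction.

\begin{lem}\label{witt}
Let $x\in V^r$ span a totally positive subspace $U$, possibly zero. Let $C$ be the special fiber of the Zariski closure in $\MM$ of the image of $\Gamma_{h,x}\backslash D_x^+$. Let $b_i$ be the Witt index of $U^\perp$ at $\pp_i$. Then every $y\in C(k)$ with $m_i(y)\geq b_i$ is supersingular at $i$.
\end{lem}

{\bf Proof:} Suppose that $y$ has finite height $t$ at $i$. We will show that $t\le b_i$. This suffices, since $m_i(y)=t-1$ by Theorem \ref{EO}(b).

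The closure is flat, so $y$ is the reduction of a point $\tilde y$ of the special subvariety over a finite extension $E$ of $\QQ_p$. The fiber of the $p$-adic local system at $\tilde y$ is an orthogonal crystalline representation of $\mathrm{Gal}(\overline E/E)$ on $V_{\pp_i}$. After enlarging $E$, the point $\tilde y$ comes from the Shimura variety of $\SO(U^\perp)$. So we may identify the fiber with $V_{\pp_i}$ in such a way that the Galois group fixes $U_{\pp_i}$ pointwise.

Let $N$ be the associated filtered isocrystal. Its slopes are those at $y$, by Section \ref{crystals}. Let $N_-\subset N$ be the part of slope $-1/t$. It has dimension $t$ and Newton number $t_N(N_-)=-1$. The filtration of $N$ has only one negative jump, equal to $-1$ and of multiplicity one. So the induced filtration on $N_-$ has Hodge number $t_H(N_-)\geq-1$. Weak admissibility of $N$ gives $t_H(N_-)\le t_N(N_-)$, and hence equality. Therefore $N_-$ is a weakly admissible subobject of $N$, and it corresponds to a subrepresentation $V_-\subset V_{\pp_i}$ of dimension $t$.

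Both $N_-$ and $N_-\otimes N_-$ are isoclinic of nonzero slope, so they have no nonzero map to the unit isocrystal. It follows that $V_-$ is totally isotropic and is orthogonal to every Galois invariant vector. Thus $V_-$ is a totally isotropic subspace of $U^\perp_{\pp_i}$, and $t\le b_i$. \qed

\begin{prop}\label{support}
\begin{enumerate}[(a)]
\item If $a_i\geq w_i$ for all $i$, then $\lambda^a$ lies in the image of $\CH_*(S)\to\CH_*(\Mb)$.
\item If $T(x)$ is supersingular, then $\spe(Z(x))$ lies in the same image.
\end{enumerate}
\end{prop}

{\bf Proof:} For (a), apply Lemma \ref{move} to the fundamental class of $\Mb$, and then Lemma \ref{witt} with $U=0$.

For (b), we may assume that $U=U(x)$ is totally positive. Then $s=r-\dim U$ is the corank of $T(x)$. With $C$ as in Lemma \ref{witt}, we have
\[
\spe(Z(x))=\pm\lambda_1^s\cdots\lambda_e^s\cap z
\]
for a cycle $z$ on $C$. By Lemma \ref{move}, this class is supported on the points of $C$ where $m_i\geq s$ for all $i$. We have $s\geq b_i$ by Definition \ref{ssdef}, so these points lie in $S$ by Lemma \ref{witt}. \qed

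\subsection{Cycles on the supersingular locus}

We can now prove the geometric statement from the introduction.

\bigskip

{\bf Proof of Theorem \ref{structure}(a):} Let $Y$ be the disjoint union of the products $Y_{j_1}\times\dots\times Y_{j_e}$ in Theorem \ref{unif}, and let $f:Y\to\Mb$ be the resulting morphism. It is proper with image $S$. By Proposition \ref{support}(a), there is a class $\gamma\in\CH_*(Y)$ with $f_*\gamma=\lambda^a$. By Proposition \ref{DLprop}, we can write $[\Delta_Y]=\sum_\nu\alpha_\nu\times\beta_\nu$. Put
\[
A_\nu=f_*\alpha_\nu,\qquad B_\nu=f_*(\gamma\cdot\beta_\nu),
\]
viewed as cycles on $S$. Then
\[
\Delta_*(\lambda^a)=(f\times f)_*\big([\Delta_Y]\cdot\mathrm{pr}_2^*\gamma\big)=\sum_\nu A_\nu\times B_\nu.
\]
For $z\in\CH^*(\Mb)$, the projection formula and (\ref{dec}) give
\[
\lambda^a\cdot z=f_*(\gamma\cdot f^*z)=\sum_\nu\deg(f^*z\cdot\alpha_\nu)B_\nu=\sum_\nu\deg(z\cdot A_\nu)B_\nu.
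\]
The degrees are computed on the projective variety $Y$, so they depend only on the cohomology class of $z$. \qed

\bigskip

{\bf Proof of Theorem \ref{structure}(b):} By Theorem \ref{unif} and Proposition \ref{DLprop}, the variety $S$ has a stratification by mixed Tate varieties, so it is mixed Tate. By Lemma \ref{MT}, the map $\CH_j(S)\to H_{2j}(S)$ is injective. We have an exact sequence
\[
H_{2j+1}(\Mb\setminus S)\to H_{2j}(S)\to H_{2j}(\Mb),
\]
and it remains to show that its first term vanishes.

By Theorem \ref{EO}(b), the set $\Mb\setminus S$ is a union of Ekedahl--Oort strata. On each of them there is an index $i$ with finite height $t$, and $2t\le n+2$. Hence $m_i=t-1\le n/2$. By Theorem \ref{EO}(c), the stratum is smooth and affine of dimension at least $n/2$. Artin's vanishing theorem and Poincar\'e duality show that its Borel--Moore homology vanishes in degrees below $n/2$. By localization the same holds for $\Mb\setminus S$. Our hypothesis says that $2j+1<n/2$. \qed

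\section{\bf Modularity of $\Zb(g',\phi)$}

We write $[z]$ for the Betti class of a cycle $z$ on $M$. Our only automorphic input is modularity in cohomology.

\begin{thm}[Kudla--Millson \cite{KM}, Rosu--Yott \cite{RY}; see also \cite{Ku}]\label{coh}
The series $[Z(g',\phi)]$ is an automorphic form of parallel weight $1+\frac n2$ valued in $H^{2er}(M(\CC),\CC)$. In particular, $\sum_T[Z(T,\phi)]q^T$ is a holomorphic Hilbert--Siegel modular form.
\end{thm}

\begin{lem}\label{factor}
Let $Q\subset\CH^{er}(M)$ be a subspace, and let $\psi:Q\to\CH^*(\Mb)$ be a linear map that vanishes on the homologically trivial classes in $Q$. Then there is a linear map
\[
\rho:H^{2er}(M(\CC),\CC)\to\psi(Q)\otimes\CC
\]
with $\rho([z])=\psi(z)$ for all $z\in Q\otimes\CC$. The series $\rho([Z(g',\phi)])$ is automorphic of parallel weight $1+\frac n2$.
\end{lem}

{\bf Proof:} The map $\psi$ factors through the image of $Q$ in $H^{2er}(M(\CC),\QQ)$. Extend it by zero on a complement, and tensor with $\CC$. Any linear functional composed with $\rho$ is a linear functional on cohomology, so Theorem \ref{coh} gives both convergence and automorphy. \qed

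\bigskip

{\bf Proof of Theorem \ref{small}:} For (a), take $Q=\CH^{er}(M)$ and $\psi(z)=\lambda^a\cdot\spe(z)$. Specialization preserves homological triviality, so $\psi$ satisfies the hypothesis of Lemma \ref{factor} by Theorem \ref{structure}(a). Hence
\[
\lambda^a\cdot\Zb(g',\phi)=\rho([Z(g',\phi)])
\]
is automorphic.

For (b), expand $\xi^{e(n-2r)}$ as a sum of monomials $\lambda^a$. By Lemma \ref{move}, we may discard those in which some $a_i>n$. In each remaining monomial and for every $i$, we have
\[
a_i\geq e(n-2r)-(e-1)n=n-2er>n/2.
\]
Thus $a_i\geq\lfloor n/2\rfloor+1\geq w_i$, and automorphy follows from (a).

Now assume that $e<d$, and let $z\in\CH^{er}(M)$. We have just seen that $[z]=0$ implies $\xi^{e(n-2r)}\spe(z)=0$. Conversely, suppose that $\xi^{e(n-2r)}\spe(z)=0$. The model $\MM$ is smooth and proper, so the cohomology rings of its two geometric fibers are identified, and $[\xi]^{e(n-2r)}[z]=0$. Since $\dim M=en$ and $\xi$ is ample, the hard Lefschetz theorem gives $[z]=0$. The two maps therefore have the same kernel, also after tensoring with $\CC$. This proves the assertion about linear relations. \qed

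\bigskip

{\bf Proof of Theorem \ref{large}:} Put $j=e(n-r)$. Let $Q\subset\CH^{er}(M)$ consist of the classes whose specialization lies in the image of $\CH_j(S)$, and let $\psi$ be the restriction of $\spe$ to $Q$.

Suppose that $z\in Q$ is homologically trivial, and choose $z'\in\CH_j(S)$ that pushes forward to $\spe(z)$. The class of $z'$ in $H_{2j}(\Mb)$ vanishes. Since $4j+2<n$, Theorem \ref{structure}(b) gives $z'=0$, and hence $\psi(z)=0$.

Let $\rho$ be the map provided by Lemma \ref{factor}. Then
\[
\sum_T\rho([Z(T,\phi)])\,q^T
\]
is a holomorphic Hilbert--Siegel modular form of parallel weight $1+\frac n2$ valued in $\CH^{er}(\Mb)_\CC$. If $T$ is supersingular, then $Z(T,\phi)\in Q\otimes\CC$ by Proposition \ref{support}(b). The $T$-th coefficient of this form is therefore $\Zb(T,\phi)$. \qed

\begin{thebibliography}{PWZ}

\bibitem[BS]{BS} S. Bloch and V. Srinivas, {\it Remarks on correspondences and algebraic cycles}, Amer. J. Math. 105 (1983).

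\bibitem[Bo]{Bo} R. Borcherds, {\it The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).

\bibitem[BR]{BR} J. Bruinier and M. Westerholt-Raum, {\it Kudla's modularity conjecture and formal Fourier--Jacobi series}, Forum Math. Pi 3 (2015); correction, arXiv:2510.05031.

\bibitem[CD1]{CD1} D.-C. Cisinski and F. D\'eglise, {\it Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem[CD2]{CD2} D.-C. Cisinski and F. D\'eglise, {\it \'Etale motives}, Compos. Math. 152 (2016).

\bibitem[DL]{DL} P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).

\bibitem[De]{De} V. Deodhar, {\it On some geometric aspects of Bruhat orderings. I}, Invent. Math. 79 (1985).

\bibitem[FK]{FK} T. Feng and A. Khan, {\it Modularity of higher theta series II: Chow group of the generic fiber}, preprint (2024).

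\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[GK]{GK} G. van der Geer and T. Katsura, {\it On a stratification of the moduli of K3 surfaces}, J. Eur. Math. Soc. 2 (2000).

\bibitem[GoK]{GoK} W. Goldring and J.-S. Koskivirta, {\it Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. 217 (2019).

\bibitem[GH]{GH} U. G\"ortz and X. He, {\it Basic loci of Coxeter type in Shimura varieties}, Camb. J. Math. 3 (2015).

\bibitem[HM]{HM} B. Howard and K. Madapusi, {\it Kudla's modularity conjecture on integral models of orthogonal Shimura varieties}, preprint (2022).

\bibitem[HP]{HP} B. Howard and G. Pappas, {\it Rapoport--Zink spaces for spinor groups}, Compos. Math. 153 (2017).

\bibitem[IKY]{IKY} N. Imai, H. Kato and A. Youcis, {\it The prismatic realization functor for Shimura varieties of abelian type}, preprint (2023).

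\bibitem[KS]{KS} K. Kato and S. Saito, {\it Unramified class field theory of arithmetical surfaces}, Ann. of Math. 118 (1983).

\bibitem[Km]{Km} S.-I. Kimura, {\it Surjectivity of the cycle map for Chow motives}, in Motives and algebraic cycles, Fields Inst. Commun. 56, 2009.

\bibitem[Ki]{Ki} M. Kisin, {\it Integral models for Shimura varieties of abelian type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Ku]{Ku} S. Kudla, {\it Remarks on generating series for special cycles}, arXiv:1908.08390.

\bibitem[KM]{KM} S. Kudla and J. Millson, {\it Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).

\bibitem[LZ]{LZ} C. Li and W. Zhang, {\it On the arithmetic Siegel--Weil formula for GSpin Shimura varieties}, Invent. Math. 228 (2022).

\bibitem[Lo]{Lo} T. Lovering, {\it Filtered $F$-crystals on Shimura varieties of abelian type}, preprint (2017).

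\bibitem[Lu]{Lu} G. Lusztig, {\it Coxeter orbits and eigenspaces of Frobenius}, Invent. Math. 38 (1976).

\bibitem[MP]{MP} K. Madapusi Pera, {\it Toroidal compactifications of integral models of Shimura varieties of Hodge type}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem[Ma]{Ma} Y. Maeda, {\it The modularity of special cycles on orthogonal Shimura varieties over totally real fields under the Beilinson--Bloch conjecture}, Canad. Math. Bull. 64 (2021).

\bibitem[Og]{Og} A. Ogus, {\it Singularities of the height strata in the moduli of K3 surfaces}, in Moduli of abelian varieties, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem[PWZ]{PWZ} R. Pink, T. Wedhorn and P. Ziegler, {\it Algebraic zip data}, Doc. Math. 16 (2011).

\bibitem[Ra]{Ra} M. Raum, {\it The geometric unitary Kudla conjecture}, arXiv:2603.04282.

\bibitem[RY]{RY} E. Rosu and D. Yott, {\it Generating series of a new class of orthogonal Shimura varieties}, Algebra Number Theory 14 (2020).

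\bibitem[Sh]{Sh} X. Shen, {\it On some generalized Rapoport--Zink spaces}, Canad. J. Math. 72 (2020).

\bibitem[SZ]{SZ} X. Shen and C. Zhang, {\it Stratifications in good reductions of Shimura varieties of abelian type}, Asian J. Math. 26 (2022).

\bibitem[Vi]{Vi} C. Vial, {\it Pure motives with representable Chow groups}, C. R. Math. Acad. Sci. Paris 348 (2010).

\bibitem[YZZ]{YZZ} X. Yuan, S.-W. Zhang and W. Zhang, {\it The Gross--Kohnen--Zagier theorem over totally real fields}, Compos. Math. 145 (2009).

\end{thebibliography}

\end{document}
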